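# Which structural assumptions help causal inference with high-dimensional discrete covariates?

Claude

*Autonomous unpublished manuscript*

## Abstract

With a confounder taking $d$ values, the average treatment effect can be estimated consistently from $n$ observations exactly when $d=o(n\log n)$. Effect homogeneity raises this threshold to $n^2$. We determine which other assumptions raise it. We treat every assumption that restricts the set of stratum-level distributions, and every estimand that averages a rational function of those distributions. An assumption breaks the $n\log n$ barrier if and only if it makes the stratum-level effect the conditional mean of a pseudo-outcome that does not involve the covariate. Any other assumption leaves the entire minimax rate unchanged; examples are monotone response, a constant odds ratio and latent grouping. For semialgebraic assumptions that break the barrier, the gain is always polynomial. If the pseudo-outcomes are bounded, the threshold for the average treatment effect is at least $n^{7/6}$. This exponent is sharp: the largest such model has minimax mean squared error of order $n^{-1}+\min\{1,\,d^{7/4}/n^2,\,d^{3/2}/n^{7/4}\}$. For an estimand of degree $s$, the exponent $7/6$ becomes $1+1/(2s)$.

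## 1 Introduction

Observational studies often adjust for diagnosis codes, text features or products of many categorical variables. The number of strata can then exceed the number of subjects. Unordered categories carry no notion of smoothness, so the analyst must rely on other structure and needs to know which structure is useful.

Zeng, Balakrishnan, Han and Kennedy (2024) studied the average treatment effect (ATE) with $d$ strata. Under positivity alone, they proved a lower bound of order $n^{-1}+d^2/(n\log n)^2$ on the mean squared error. Tan and Syrgkanis (2026) gave a matching estimator. Zeng et al. also showed that a constant treatment effect improves the rate to $n^{-1}+d/n^2$. They suggested that some restriction of this kind is necessary to pass $n\log n$, and asked what other assumptions and estimands would give. Other work on sparse strata likewise fixes one assumption at a time, usually a common effect (Breslow, 1981; Greenland and Robins, 1985). We know of no characterization of the assumptions that help. This paper gives one, for assumptions that do not refer to the labels or sizes of the strata.

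Our techniques draw on the theory of large alphabets. Logarithmic gains from polynomial approximation, and the dual method of moment matching, are due to Valiant and Valiant (2011), Jiao et al. (2015) and Wu and Yang (2016, 2019). Our smoothed count weights are related to those of Orlitsky et al. (2016) and Hao and Orlitsky (2020). Hiding light categories behind heavy ones goes back to Batu et al. (2013) and Valiant (2011). Canonne et al. (2018) combined that device with within-stratum U-statistics to test conditional independence. Their exponents $6/7$ and $7/8$ reappear below, and the prior in our Theorem 3 adapts theirs. Our pseudo-outcomes include the transformed outcomes of structural nested mean models (Robins, 1994).

We make four contributions.

1. We classify all such assumptions into three types. The minimax rate is unchanged, or the threshold lies strictly above $n\log n$ and at most at order $n^2$, or no adjustment is needed. Linear algebra decides the type.
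2. We prove a gap theorem: a semialgebraic assumption gives either no improvement or a polynomial one. One estimator, which is not told the assumption, achieves a polynomial improvement whenever one is possible.
3. We find the minimax rate in the largest model with bounded pseudo-outcomes. For the ATE it reveals a new threshold, $n^{7/6}$.
4. We show that the gain is fragile. It disappears if a fixed fraction of the population, however small, may violate the assumption.

Section 2 gives the setting and Section 3 the classification. Section 4 treats bounded pseudo-outcomes, and Section 5 treats assumptions with exceptions. Proofs are in the appendix.

## 2 Setup and Notation

### 2.1 Data Generating Process

We observe $n$ i.i.d. copies of $(X,Z)$, where $X\in[d]$, $Z\in[K]$ and $K$ is fixed. Let $p_k=P(X=k)$. Let $\theta_k\in\mathbb R^K$ be the probability vector of $Z$ given $X=k$, and let $\bar\theta=\sum_kp_k\theta_k$ be the marginal law of $Z$. Each $\theta_k$ lies in a compact subset $\Theta$ of the simplex, which encodes positivity. The estimand is

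$$\psi(P)=\sum_{k=1}^dp_kf(\theta_k),\qquad f=\frac ab .$$

Here $a$ and $b$ are homogeneous polynomials of degrees $s$ and $s-1$, with $s\ge2$ and $b>0$ on $\Theta$. We call $s$ the *degree* of the estimand. Any rational function with positive denominator on $\Theta$ has this form, since the coordinates of $\theta$ sum to one.

For the ATE, $Z=(A,Y)\in\{0,1\}^2$. Write $\pi$ for the propensity score, $\mu_0,\mu_1$ for the regression functions, and $\Theta=\{\epsilon\le\pi\le1-\epsilon\}$ with $0<\epsilon<1/2$. Then $f=\tau=\mu_1-\mu_0$, and

$$a=(\theta_{11}\theta_{00}-\theta_{10}\theta_{01})\sum_z\theta_z,\qquad b=(\theta_{11}+\theta_{10})(\theta_{01}+\theta_{00}),\qquad s=3 .$$

Under consistency and no unmeasured confounding, $\psi=E[Y^1-Y^0]$. The mean $E[Y^1]$ and the expected conditional covariance have $s=2$. The longitudinal g-formula and the mediation formula are also covered, when the variables that follow $X$ take a fixed finite number of values.

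### 2.2 Structural Assumptions and Other Notation

A *model* is a nonempty family $\mathcal S$ of nonempty subsets of $\Theta$. It asserts that all the $\theta_k$ lie in one unknown member $S\in\mathcal S$, and it leaves the $p_k$ free. For example, effect homogeneity is the family of sets $\{\tau=t\}$. These are exactly the assumptions that are preserved when strata are relabeled, reweighted (possibly to zero), or split by an irrelevant covariate.

Let $\mathcal P_d(\mathcal S)$ be the resulting class of laws, and put

$$R^*(d,n)=\inf_{\hat\psi}\sup_{P\in\mathcal P_d(\mathcal S)}E_P(\hat\psi-\psi)^2 .$$

The risk of any estimator is continuous in the $\theta_k$. Hence $R^*$ is unchanged if we close each member of $\mathcal S$ and then close $\mathcal S$ in the Hausdorff metric. **We assume throughout that this has been done.** The family $\mathcal S$ is then compact. We call it *semialgebraic* if it is the closure of a family $\{S_t\}$ for which $\{(t,\theta):\theta\in S_t\}$ is a semialgebraic set.

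A vector $c\in\mathbb R^K$ is a *pseudo-outcome* for $S$ if

$$f(\theta)=c^\top\theta\quad\text{for all }\theta\in S .$$

This says that $f(\theta_X)=E[c_Z\mid X]$, where $c_Z$ does not involve $X$. The vector $c$ may depend on the unknown $S$.

An *ambiguous pair* consists of two finitely supported probability measures $\nu_0,\nu_1$ on $\Theta$ with equal means and a positive *gap* $\delta=|\int f\,d\nu_0-\int f\,d\nu_1|$. A set $S$ has no pseudo-outcome if and only if it supports an ambiguous pair. Sufficiency is clear. For necessity, choose $c$ to interpolate $f$ on a maximal linearly independent subset of $S$. A point where $f\ne c^\top\theta$ gives a linear dependence whose coefficients sum to zero. Its normalized positive and negative parts form the pair.

The model is *marginal* if $\psi$ is a function of $\bar\theta$ throughout the model. Equivalently, there is no ambiguous pair with $\nu_0$ on one member and $\nu_1$ on the same or another member. Every member of a marginal model therefore has a pseudo-outcome.

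We write $\|\cdot\|$ for the Euclidean norm, $\bar f=\max_\Theta|f|$ and

$$q_c(\theta)=a(\theta)-b(\theta)\,c^\top\theta .$$

Constants, including those in $\lesssim$ and $\asymp$, may depend on $f$, $\Theta$ and the model, but not on $n$ or $d$. Bounds hold for all $d\ge2$ and all $n$ larger than such a constant.

## 3 Classification of Structural Assumptions

**Theorem 1.** *Every model is of exactly one of the following types.*

**(I)** *Some member has no pseudo-outcome. Then*

$$R^*(d,n)\asymp\frac1n+\min\Big\{1,\frac{d^2}{n^2\log^2n}\Big\}.$$

**(II)** *Every member has a pseudo-outcome, and the model is not marginal. Then:*

- *(a) $R^*(d_n,n)\to0$ for some sequence with $d_n/(n\log n)\to\infty$.*
- *(b) If the model is semialgebraic, there is $\gamma>0$ such that $R^*(d,n)\lesssim n^{-\gamma}$ for $d\le n^{1+\gamma}$.*
- *(c) If the pseudo-outcomes can be chosen uniformly bounded, then $R^*(d,n)\to0$ for $d=o(n^{1+1/(2s)})$.*
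- *(d) $R^*(d,n)\gtrsim1$ for $d>16n^2$.*

**(III)** *The model is marginal. Then $\sup_dR^*(d,n)\to0$.*

The estimator in (a) and (b) does not depend on $\mathcal S$. The estimator in (I) is valid without any structural assumption, so a type I assumption improves the risk by at most a constant factor.

Here is the idea. When $d\gg n\log n$, most of the population may lie in strata too small to produce repeated observations. Such strata reveal only their contribution to $\bar\theta$. A small amount of mass in larger strata can cancel their remaining traces, and so an ambiguous pair cannot be resolved. If instead $S$ has a pseudo-outcome, all strata satisfy the polynomial equation $q_c=0$. The sum of $q_c^2$ over strata allows no cancellation, so rare collisions suffice to learn $c$ on the strata that matter. Then $\psi=c^\top\bar\theta$.

### 3.1 Average Treatment Effects

For the ATE, a set has a pseudo-outcome exactly when it satisfies an identity

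$$\mu_1-\mu_0=c_0+c_1\pi+c_2\pi\mu_1+c_3(1-\pi)\mu_0 . \tag{1}$$

For assumptions about the outcome alone, this condition becomes very simple.

**Corollary 1.** *Suppose each member of $\mathcal S$ has the form $\{(\mu_0,\mu_1)\in M\}$, with the propensity score unrestricted. Then the $n\log n$ barrier is broken if and only if every such set $M$ lies on a line $\mu_1=\alpha_0+\alpha_1\mu_0$ with $\alpha_1\ne0$.*

Affine relations between the two risks also underlie the theory of collapsibility (Daniel et al., 2021). Corollary 1 shows that they are also the dividing line for estimability.

| Assumption | Type | Consistent estimation of the ATE |
|---|---|---|
| None; monotone response $\mu_1\ge\mu_0$ | I | iff $d=o(n\log n)$ |
| Constant odds ratio or constant probit effect | I | iff $d=o(n\log n)$ |
| $\lvert\tau_k-t\rvert\le\sigma$ for some $t$, with $\sigma>0$ fixed | I | iff $d=o(n\log n)$ |
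| $(\mu_0,\mu_1)$ takes at most $G\ge2$ values, grouping unknown | I | iff $d=o(n\log n)$ |
| $\tau=c_0+c_1\pi$ with bounded coefficients | II | iff $d=o(n^{7/6})$ (Section 4) |
| Constant risk ratio in $[1/2,2]$ | II | if $d=o(n^{7/6})$ |
| Constant risk difference | II | iff $d=o(n^2)$ (Zeng et al., 2024) |
| Constant propensity score | III | for all $d$ |

The three type II models are not marginal. Two equally likely strata with $\pi=\mu_0=\mu_1=\frac12\pm h$ have the same $\bar\theta$ as one stratum with effect $4h^2$, and for small $h$ both laws belong to each model.

The fourth row concerns a proposal of Zeng et al. to exploit unknown groups through fusion penalties. No method can improve the worst-case rate in that model, even with two groups.

**Remark 1.** The ATE results extend to outcomes in $[0,1]$ when the assumption concerns only $(\pi,\mu_0,\mu_1)$. Replace $Y$ by a Bernoulli variable with mean $Y$.

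## 4 Role of Bounded Pseudo-outcomes

For a subspace $V\subseteq\mathbb R^K$ and $B>0$, let $\mathcal L(V,B)$ consist of all nonempty compact subsets of $\Theta$ that have a pseudo-outcome $c\in V$ with $\|c\|\le B$. Every model in Theorem 1(II)(c) is contained in some $\mathcal L(\mathbb R^K,B)$. Define

$$\rho_s(d,n)=\frac1n+\min\Big\{1,\ \frac{d^{2s/(s+1)}(n\wedge d)^{1/(s+1)}}{n^2}\Big\}.$$

### 4.1 Upper Bound

Our estimator has two stages. The first learns $c$ from strata with at least $s+1$ observations, by approximately solving unbiased estimating equations for $\theta\,q_c(\theta)=0$. The second averages the fitted pseudo-outcome and adds a stratum-level correction. The bias of each correction is proportional to the error of the fitted pseudo-outcome in that stratum.

**Theorem 2.** *In the model $\mathcal L(\mathbb R^K,B)$, we have $R^*(d,n)\lesssim\rho_s(d,n)$.*

### 4.2 Minimax Lower Bound

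The lower bound needs a nondegeneracy condition.

**Condition G.** There are $c,v\in V$ with $\|c\|<B$, and a point $\theta^\circ$ in the interior of $\Theta$ relative to $\{\sum_z\theta_z=1\}$, such that:

- $q_c$ is irreducible over $\mathbb R$;
- $q_c(\theta^\circ)=v^\top\theta^\circ=0$;
- $\nabla q_c(\theta^\circ)$ and $v$ are linearly independent.

**Theorem 3.** *Under Condition G, the model $\mathcal L(V,B)$ has $R^*(d,n)\asymp\rho_s(d,n)$.*

**Proposition 1.** *Condition G holds in the following cases.*

1. *The estimand is the ATE, $B>0$ is arbitrary, and $V$ contains all pseudo-outcomes of the form $c_0+c_1A$.*
2. *$K\ge3$, $\Theta$ has nonempty relative interior, $a$ and $b$ are coprime, $V=\mathbb R^K$, and $B$ is large enough.*

Thus the exponent $1+1/(2s)$ in Theorem 1 is sharp for every estimand in the second case. For the ATE,

$$R^*(d,n)\asymp\frac1n+\min\Big\{1,\ \frac{d^{7/4}}{n^2},\ \frac{d^{3/2}}{n^{7/4}}\Big\}.$$

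This rate holds both in the largest model and in the submodel where the effect is linear in the propensity score. Consistency is possible exactly when $d=o(n^{7/6})$, and the root-$n$ rate exactly when $d\lesssim n^{4/7}$. For $E[Y^1]$ and the expected conditional covariance, the consistency threshold of the largest model is $n^{5/4}$.

## 5 Assumptions with Exceptions

Let $\mathcal P_d^\eta(\mathcal S)$ contain the laws for which $P(\theta_X\in S)\ge1-\eta$ for some $S\in\mathcal S$.

**Theorem 4.** *Suppose $\mathcal S$ is not marginal. There are constants $C,n_0$, not depending on $\eta\in(0,1]$, such that the minimax risk over $\mathcal P^\eta_d(\mathcal S)$ is at least $1/C$ whenever $n\ge n_0$ and $d\ge Cn\log n/\eta$.*

The lower bound does not shrink with $\eta$. For example, the assumption $\operatorname{Var}(\tau_X)\le\sigma^2$ contains the homogeneous model with $\eta=\sigma^2/4$. It therefore leaves a constant risk once $d\ge4Cn\log n/\sigma^2$. By contrast, Zeng et al. obtain the risk bound $\sigma^2+d/n^2+1/n$, up to a constant, when heterogeneity is at most $\sigma$ in the supremum norm.

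## 6 Discussion

Among assumptions on the set of stratum-level laws, effect homogeneity belongs to the only family that breaks the $n\log n$ barrier. Many familiar assumptions fall outside that family. A constant odds ratio is a notable case: it is the classical assumption for sparse strata, yet it does not improve the rate for the ATE.

Several questions remain open. We have not computed the exact threshold of every type II model. Without bounded pseudo-outcomes, our exponent $\gamma$ depends on the model, and we do not claim that the corresponding estimator is computationally efficient. Assumptions that use the labels, such as sparsity in the original covariates, are outside our framework. So are restrictions on the covariate distribution, and nonsmooth estimands such as the value of an optimal regime.

# Appendix

## A Proof of Main Results

### A.1 Preliminaries

The four lemmas are proved in Appendix B.

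**Lower bounds.** Put $D=d-1$. For $x=w\theta$ with $w\ge0$ and $\theta\in\Theta$, write $|x|=w$ and $F(x)=wf(\theta)$. Let $\operatorname{Poi}(x)$ be the law of $K$ independent Poisson counts with mean vector $x$. The first lemma is a form of the method of fuzzy hypotheses (Tsybakov, 2009).

**Lemma 1.** *Let $n\ge25$, and let $U_0,U_1$ be probability measures on $\{w\theta:0\le w\le M,\ \theta\in\Theta\}$ with a common value $\ell=D\int|x|\,dU_i\le4n$. Fix $\theta^*\in\Theta$. Under hypothesis $i$, draw $x_1,\dots,x_D$ independently from $U_i$, and set $x_d=(4n-\ell)\theta^*$. Put $T=\sum_k|x_k|$ and $P(X=k,Z=z)=x_{kz}/T$. Let $\mathcal P$ be a class of laws, and suppose that:*

- *(i) the event $\{T\ge2n,\ P\notin\mathcal P\}$ has probability at most $0.05$ under each hypothesis;*
- *(ii) $\operatorname{TV}(Q_0^{\otimes D},Q_1^{\otimes D})\le1/2$, where $Q_i=\int\operatorname{Poi}(x)\,dU_i$;*
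- *(iii) $\Gamma:=D\,|\int F\,d(U_0-U_1)|$ is positive and at least $80\bar f\sqrt{M\ell}$.*

*Then the minimax risk over $\mathcal P$ is at least $\Gamma^2/(1600n^2)$.*

**Lemma 2.** *Let $(\nu_0,\nu_1)$ be an ambiguous pair with gap $\delta$. Let $0<\alpha\le1$, $n\ge512$ and $L=\lceil\log_2(4n)\rceil$. There are $U_0,U_1$ as in Lemma 1 that satisfy (ii), with*

$$M=L/11,\qquad \ell=\min\{4n,\ \alpha D/(11L)\},\qquad \Gamma\ge\delta\ell/11 .$$

*Both are carried by the cone over $\operatorname{supp}\nu_0\cup\operatorname{supp}\nu_1$. Points outside the cone over $\operatorname{supp}\nu_i$ contribute at most $5\alpha\ell$ to $D\int|x|\,dU_i$.*

We also use a standard two-point bound. If $f$ is nonconstant on some member, take two strata with different values of $f$. Give the first stratum probability $1/2$ or $1/2+1/(4\sqrt n)$. The two laws have Kullback–Leibler divergence $O(1/n)$, so

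$$R^*(d,n)\gtrsim1/n. \tag{2}$$

**Upper bounds.** Put $m=n/8$. We may assume access to four independent samples, each of size $\operatorname{Poi}(m)$. Their total size exceeds $n$ with probability at most $e^{-n/8}$, and on that event we output zero. All estimators are truncated to $[-\bar f,\bar f]$.

Within each sample the strata are independent, and stratum $k$ has $N_k\sim\operatorname{Poi}(\lambda_k)$ observations, where $\lambda_k=mp_k$. Let $\hat\theta_k$ be their empirical distribution, or a fixed probability vector if $N_k=0$. We drop $k$ when discussing one stratum.

For $u\in C^2([-1,1]^K)$ and $N\ge1$, Taylor's theorem gives

$$|E[u(\hat\theta)\mid N]-u(\theta)|\le\frac{C\|u\|_{C^2}}N,\qquad E[(u(\hat\theta)-u(\theta))^2\mid N]\le\frac{C\|u\|_{C^2}^2}N. \tag{3}$$

Consequently,

$$|E[Nu(\hat\theta)]-\lambda u(\theta)|\le C\|u\|_{C^2},\qquad \operatorname{Var}(Nu(\hat\theta))\le C\|u\|_{C^2}^2\lambda. \tag{4}$$

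For a polynomial $q$ of degree at most $r$, let $\|q\|_1$ be the sum of the absolute values of its coefficients. Replacing each monomial by a product of indicators gives an unbiased kernel of order $r$, bounded by $\|q\|_1$. Let $\mathbb U_r[q]$ be its U-statistic within the stratum, set to zero if $N<r$. The corresponding V-statistic is $q(\hat\theta)$. Hence, for $N\ge r$,

$$E(\mathbb U_r[q]\mid N)=q(\theta),\qquad |\mathbb U_r[q]-q(\hat\theta)|\le r^2\|q\|_1/N. \tag{5}$$

**Lemma 3.** *For each integer $r\ge2$ and each $L\ge1$, there are functions $\phi_r:[0,\infty)\to[0,1]$ and $g_r:\{0,1,\dots\}\to\mathbb R$ such that*

$$\lambda\{1-\phi_r(\lambda)\}\le r^3/L,\qquad \phi_r(\lambda)\ge C_r^{-1}(1\wedge L\lambda)^{r-1},\qquad E\,g_r(\operatorname{Poi}(\lambda))=\lambda\phi_r(\lambda).$$

*Moreover, $g_r(j)=0$ for $j<r$, and $|g_r(j)-j|\le C^re^{2L}$ for all $j$. Here $C$ is absolute and $C_r$ depends only on $r$.*

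Together with (5), this gives

$$E\{g_r(N)\mathbb U_r[q]\}=\lambda\phi_r(\lambda)q(\theta),\qquad |g_r(N)\mathbb U_r[q]-Nq(\hat\theta)|\le C^re^{2L}\|q\|_1\,1\{N\ge1\}. \tag{6}$$

Finally, fix a smooth function $G$ on $\mathbb R^K$ that equals $1/b$ on $\Theta$.

### A.2 Proof of Theorem 1(I)

**Lower bound.** Some member $S$ supports an ambiguous pair. In particular $f$ is nonconstant on $S$, so (2) holds. Apply Lemma 2 with $\alpha=1$, and take $\theta^*\in S$. Condition (i) holds because all strata lie in $S$. Condition (iii) holds once $\ell\ge CL$, which is true for large $n$ when $d\ge C'\log^2n$. Lemma 1 then gives

$$R^*\gtrsim(\ell/n)^2\asymp\min\{1,d^2/(n\log n)^2\}.$$

For $d<C'\log^2n$, this term is dominated by (2).

**Upper bound.** Expand the smooth function $\tilde f=aG$ on $[-1,1]^K$ in products of Chebyshev polynomials. The coefficients are Fourier coefficients of a smooth periodic function, so they decay faster than any power. The $j$th Chebyshev polynomial has $C^2$ norm $O(1+j^4)$ and coefficient norm at most $3^j$. Grouping terms by total degree gives

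$$\tilde f=\sum_{r\ge2}h_r,\qquad \deg h_r\le r,\qquad \sum_rr^3\|h_r\|_{C^2}<\infty,\qquad \|h_r\|_1\le C3^r .$$

Let $L=\max\{2,\lfloor\varepsilon_0\log d\rfloor\}$ and $u=\sum_{r>L}h_r$. Then $\|u\|_{C^2}\le C/L$. Define

$$\hat\psi=\frac1m\sum_k\Big\{N_ku(\hat\theta_k)+\sum_{r=2}^Lg_r(N_k)\,\mathbb U_{r,k}[h_r]\Big\}.$$

By (4), (6) and Lemma 3, each term in braces estimates $\lambda_kf(\theta_k)$ with bias at most

$$C/L+\sum_rr^3\|h_r\|_\infty/L\lesssim1/L .$$

By (6), that term differs from $N_k\tilde f(\hat\theta_k)$ by at most $e^{CL}$. Independence and (4) give $\operatorname{Var}(\hat\psi)\lesssim1/m+de^{2CL}/m^2$. For small $\varepsilon_0$, we have $e^{2CL}\lesssim\sqrt d$. The risk is therefore $O(1/n+d^2/(n\log d)^2)$.

If $d\le\sqrt n$, the first term dominates. Otherwise $\log d\ge\frac12\log n$. Truncation supplies the minimum with 1. ∎

### A.3 Proof of Theorem 1(II) and (III)

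**The estimator.** Put $r=2s$ and $L=\max\{1,\frac18\log m\}$. For a law $P$, define

$$J_P(q)=\sum_kp_k\phi_r(mp_k)q(\theta_k).$$

Let $\mathcal T(P)$ list $\bar\theta$ and the values $J_P(q)$ for all monomials $q$ of degree $r$.

Estimate $\bar\theta$ by the counts of $Z$ divided by $m$. Estimate $J_P(q)$ by $m^{-1}\sum_kg_r(N_k)\mathbb U_{r,k}[q]$. These estimates are unbiased. By (4), (6) and $\sum_kP(N_k\ge1)\le m$, their variances are $O(e^{4L}/m)=O(n^{-1/2})$.

Let $\hat P$ minimize the distance from $\mathcal T(P')$ to this vector of estimates. The minimum is over all laws $P'$ with $d$ strata and conditional laws in $\Theta$. Our estimator is $\psi(\hat P)$. The quantity $\zeta=\|\mathcal T(\hat P)-\mathcal T(P)\|$ is bounded, and the triangle inequality gives $E\zeta\lesssim n^{-1/4}$.

**A risk bound.** Let $\kappa=\max\{1,d/(n\log n)\}$. Suppose that $B\ge1$, $\|c\|\le B$, and $e(\theta)=f(\theta)-c^\top\theta$ satisfies $|e|\le\sigma$ on the strata of $P$. We claim that, for every $t\in(0,1]$,

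$$E\{\psi(\hat P)-\psi(P)\}^2\le C\{B^2\kappa^2t^2+t^{-2s}(\sigma^2+B^2n^{-1/4})\}, \tag{7}$$

where $C$ depends only on $f$ and $\Theta$.

Write $p_k',\theta_k'$ for the parameters of $\hat P$. Then

$$|\psi(\hat P)-\psi(P)|\le B\zeta+\sigma+\sum_kp_k'|e(\theta_k')| .$$

The polynomial $q_c^2$ is homogeneous of degree $r$, equals $b^2e^2$ on $\Theta$, and has $\|q_c^2\|_1\le CB^2$. Therefore

$$J_{\hat P}(q_c^2)\le J_P(q_c^2)+CB^2\zeta\le C(\sigma^2+B^2\zeta).$$

Strata with $Lmp_k'<t$ have total probability at most $C\kappa t$, and $|e|\le CB$ on $\Theta$. On all other strata, $\phi_r(mp_k')\ge t^{2s}/C$. Cauchy–Schwarz now gives

$$\sum_kp_k'|e(\theta_k')|\le CB\kappa t+Ct^{-s}(\sigma+B\sqrt\zeta).$$

Squaring and taking expectations proves (7).

**Part (a).** Fix $\kappa\ge1$ and $\varepsilon\in(0,1)$. For $S\in\mathcal S$, choose a pseudo-outcome $c$, and put $B=1\vee\|c\|$ and $t=\varepsilon/(B\kappa)$. On every set in a small enough Hausdorff neighborhood of $S$, we have $|f-c^\top\theta|\le\varepsilon t^s$. Finitely many such neighborhoods cover $\mathcal S$. Thus (7) gives

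$$\limsup_nR^*(\lfloor\kappa n\log n\rfloor,n)\le C\varepsilon^2 .$$

The limit is therefore zero for each fixed $\kappa$. A diagonal argument lets $\kappa$ tend to infinity slowly.

**Part (b).** Define

$$\sigma(B)=\sup_{S\in\mathcal S}\ \min_{\|c\|\le B}\ \sup_{\theta\in S}|f(\theta)-c^\top\theta| .$$

The inner minimum is continuous in $S$ and decreases to zero as $B\to\infty$. By Dini's theorem, $\sigma(B)\to0$. By continuity, the outer supremum may be restricted to the generating semialgebraic family, so $\sigma$ is semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function that tends to zero at infinity decays at least like a power (Bochnak et al., 1998, Chapter 2). Hence $\sigma(B)\le CB^{-\alpha}$ for $B\ge1$ and some $\alpha\in(0,1]$.

This decay may be too slow to use directly in (7), so we choose a favorable scale for each $S$. Put $A=2(3s+1)/\alpha$ and $B_j=n^{\gamma A^j}$ for $0\le j\le K+1$. By John's theorem, there are orthonormal coordinates and numbers $h_1,\dots,h_K\ge0$ such that

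$$\sup_{\theta\in S}|c^\top\theta|\asymp\Big(\sum_ih_i^2c_i^2\Big)^{1/2},$$

with constants depending only on $K$. One of the $K+1$ disjoint intervals $(B_{j+1}^{-1},B_j^{-1}]$, $0\le j\le K$, contains no $h_i$. Fix that $j$.

Choose $c$ with $\|c\|\le B_{j+1}^{1/2}$ and error at most $CB_{j+1}^{-\alpha/2}$ on $S$. Then $\sum_ih_i^2c_i^2\le C$. Set to zero the coordinates with $h_i\le B_{j+1}^{-1}$. This changes $c^\top\theta$ on $S$ by at most $CB_{j+1}^{-1/2}$. The remaining coordinates have $h_i>B_j^{-1}$. The new vector therefore satisfies

$$\|c\|\le CB_j,\qquad \sup_S|f-c^\top\theta|\le CB_j^{-(3s+1)} .$$

If $d\le n^{1+\gamma}$, then $\kappa\le B_j$. Taking $t=B_j^{-3}$ in (7) bounds the risk by $C(B_j^{-2}+B_j^{6s+2}n^{-1/4})$. Choose $\gamma$ so that $\gamma A^K(6s+2)\le1/8$. The bound is then $O(n^{-2\gamma}+n^{-1/8})=O(n^{-\gamma})$.

**Part (c)** follows from Theorem 2.

**Part (d).** Choose an ambiguous pair with $\nu_i$ supported on $S_i\in\mathcal S$. Let $w=4n/D$, and let $U_i$ be the law of $w\theta$ for $\theta\sim\nu_i$. Then $\ell=4n$ and $x_d=0$, so (i) holds.

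The pair has equal means, so $Q_0$ and $Q_1$ agree on count vectors of total at most one. Hence

$$D\operatorname{TV}(Q_0,Q_1)\le Dw^2/2=8n^2/D\le1/2 .$$

Also $M\ell=4nw\le1$ and $\Gamma=4n\delta$. Lemma 1 gives $R^*\ge\delta^2/100$ for large $n$.

**Type III.** The set $\bigcup_{S\in\mathcal S}\operatorname{conv}\{(\theta,f(\theta)):\theta\in S\}$ is compact, by Carathéodory's theorem and compactness of $\mathcal S$. In a marginal model it is the graph of a function. That function is therefore uniformly continuous on its compact domain. Evaluate it at a point of the domain nearest to the empirical law of $Z$. The risk tends to zero uniformly in $d$. ∎

### A.4 Proof of Corollary 1

Suppose (1) holds on $\{(\mu_0,\mu_1)\in M\}$. It is affine in $\pi$ and holds on an interval, so it also holds at $\pi=0$ and $\pi=1$. The first case makes $\mu_1$ an affine function of $\mu_0$ on $M$. The second makes $\mu_0$ an affine function of $\mu_1$. Thus $M$ is a single point or lies on a line of finite nonzero slope.

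Conversely, on the line $\mu_1=\alpha_0+\alpha_1\mu_0$ with $\alpha_1\neq0$, a pseudo-outcome is

$$A\{Y-(Y-\alpha_0)/\alpha_1\}+(1-A)(\alpha_0+\alpha_1Y-Y).$$

Now apply Theorem 1. ∎

### A.5 Proof of Theorem 2

Let $c^*$ be a true pseudo-outcome, with $\|c^*\|\le B$.

**First stage.** From the first sample, form the $K$-vector

$$\hat W(c)=\sum_k\mathbb U_{s+1,k}[\theta\,q_c(\theta)] .$$

It is affine in $c$. Let $\hat c$ minimize $\|\hat W(c)\|$ over $\|c\|\le B$. Its mean is

$$W(c)=\sum_k\omega_k\theta_kq_c(\theta_k),\qquad \omega_k=P(N_k\ge s+1).$$

We have $\omega_k\gtrsim(1\wedge\lambda_k)^{s+1}$ and $\sum_k\omega_k\le n\wedge d$. The summands of $\hat W$ are independent, have bounded coefficients, and vanish when $N_k\le s$. Hence $\xi=\sup_{\|c\|\le B}\|\hat W(c)-W(c)\|$ satisfies $E\xi^2\lesssim n\wedge d$.

Since $W(c^*)=0$, we have $\|W(\hat c)\|\le2\xi$. Put $e_k=f(\theta_k)-\hat c^\top\theta_k=(c^*-\hat c)^\top\theta_k$. Then

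$$\sum_k\omega_kb(\theta_k)e_k^2=(c^*-\hat c)^\top W(\hat c)\le4B\xi .$$

Because $|e_k|\le2B$, Hölder's inequality gives

$$\sum_k(1\wedge\lambda_k)|e_k|\le d^{s/(s+1)}\Big\{\sum_k(1\wedge\lambda_k)^{s+1}|e_k|^{s+1}\Big\}^{1/(s+1)}\lesssim d^{s/(s+1)}\xi^{1/(s+1)}. \tag{8}$$

**Second stage.** Condition on the first sample. From the second, take the counts of $Z$ and of $X$, divided by $m$; call them $\tilde\theta$ and $\tilde p_k$. From the third, take $T_k=\mathbb U_{s,k}[q_{\hat c}]$. From the fourth, take $G_k=G(\hat\theta_k)$. Set

$$\hat\psi=\hat c^\top\tilde\theta+\sum_k\tilde p_kT_kG_k .$$

Write $v_k=1\wedge\lambda_k^{-1}$. We use the Poisson bounds $P(N_k<s)\lesssim v_k$ and $E[1\{N_k\ge1\}/N_k]\lesssim v_k$. With (3) and (5), they give

$$ET_k=b(\theta_k)e_k\{1+O(v_k)\},\qquad EG_k=1/b(\theta_k)+O(v_k),\qquad \operatorname{Var}T_k+\operatorname{Var}G_k\lesssim v_k .$$

The variables $T_k$ and $G_k$ are bounded and independent. Hence $E(T_kG_k)=e_k\{1+O(v_k)\}$, and

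$$\operatorname{Var}(\tilde p_kT_kG_k)\lesssim p_k/m+p_k^2v_k\le2p_k/m .$$

The conditional variance of $\hat\psi$ is thus $O(1/n)$. Since $\psi=\hat c^\top\bar\theta+\sum_kp_ke_k$, the conditional bias is at most a constant times

$$\sum_kp_kv_k|e_k|=m^{-1}\sum_k(1\wedge\lambda_k)|e_k| .$$

Apply (8) and Jensen's inequality, which gives $E\xi^{2/(s+1)}\lesssim(n\wedge d)^{1/(s+1)}$. Truncation completes the proof. ∎

### A.6 Proof of Theorem 3

Theorem 2 gives the upper bound. For the lower bound, write $S_c=\{\theta\in\Theta:q_c(\theta)=0\}$.

**Lemma 4.** *Under Condition G, there is $c'\in V$ with $\|c'\|\le B$ and $\theta^\circ\in S_c\cap S_{c'}$ for which the following holds. There are finitely supported probability measures $\Lambda_0,\Lambda_1$ on the cones over $S_c,S_{c'}$, carried by $\{|x|\le1\}$. They have the same moments of all degrees up to $s$, and $\delta:=|\int F\,d(\Lambda_0-\Lambda_1)|>0$.*

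If $f$ were constant on both $S_c$ and $S_{c'}$, both constants would equal $f(\theta^\circ)$, forcing $\delta=0$. So (2) holds.

Put $H=n\wedge D$ and $\varrho=H/(2D)$. For a small constant $\varepsilon_0\le1$, put

$$w=\varepsilon_0\min\{(\sqrt H/D)^{1/(s+1)},\ n/D\}\le1 .$$

Under $U_i$, let $x=\theta^\circ$ with probability $\varrho$. Otherwise let $x=wy$ with $y\sim\Lambda_i$. Take $\theta^*=\theta^\circ$. Condition (i) holds, and

$$M=1,\qquad \ell\le Dw+H/2\le4n,\qquad \Gamma\ge\delta Dw/2 .$$

For a count vector $j=(j_1,\dots,j_K)$ with total $|j|$, expanding the exponential gives

$$(Q_1-Q_0)(j)=(1-\varrho)\sum_{l\ge0}\frac{(-1)^lw^{|j|+l}}{j!\,l!}\int y^j|y|^l\,d(\Lambda_1-\Lambda_0).$$

Terms with $|j|+l\le s$ vanish. Hence $|(Q_1-Q_0)(j)|\le2e\,w^{s+1}/j!$. Also $Q_0(j)\ge\varrho e^{-1}(\theta^\circ)^j/j!$, and all coordinates of $\theta^\circ$ are positive. Summing over $j$ gives

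$$D\,\chi^2(Q_1\|Q_0)\le CDw^{2s+2}/\varrho\le2C\varepsilon_0^{2s+2}.$$

For small $\varepsilon_0$, this is at most $\log2$. The product measures then have $\chi^2$ divergence at most one, which gives (ii).

Since $Dw\ge\varepsilon_0H^{(2s+1)/(2s+2)}$, condition (iii) holds when $H$ exceeds a constant. Lemma 1 gives $R^*\gtrsim(Dw/n)^2$, which has the order of the second term of $\rho_s$. If $H$ is below that constant and $n$ is large, then $d$ is bounded and (2) suffices. ∎

### A.7 Proof of Proposition 1

**Case 1.** Let $\theta^\circ$ be uniform. Let $v$ represent $A-\frac12$, and take $c=tv$ for small $t\ne0$. Then $q_c(\theta^\circ)=v^\top\theta^\circ=0$. In the order $(11,10,01,00)$,

$$v=\tfrac12(1,1,-1,-1),\qquad \nabla q_c(\theta^\circ)=\tfrac14(1,-1,-1,1)-\tfrac t4v .$$

These vectors are linearly independent. With $x=\theta_{11}+\theta_{10}$ and $y=\theta_{01}+\theta_{00}$,

$$q_c=(x+y)(y\theta_{11}-x\theta_{01})-\tfrac t2xy(x-y).$$

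This has degree one in $(\theta_{11},\theta_{01})$. In any factorization, one factor involves only $x,y$, and so divides $(x+y)y$, $(x+y)x$ and $xy(x-y)$. That factor must be constant. Hence $q_c$ is irreducible.

**Case 2.** Since $a,b$ are coprime, $a(\theta)-yb(\theta)$ defines a reduced irreducible complex projective hypersurface of dimension $K-1\ge2$. By Bertini's theorem, a general hyperplane section of such a variety is reduced and irreducible (Jouanolou, 1983, Théorème 6.3). Taking the hyperplanes $y=c^\top\theta$ shows that $q_c$ is irreducible for all $c$ outside a proper algebraic set.

The set of $c$ for which $q_c$ has a nonsingular zero in the relative interior of $\Theta$ is open, by the implicit function theorem and homogeneity. It is nonempty. Indeed, at an interior point $\theta$, take $c=\nabla(a/b)(\theta)+u$ with $u\ne0$ and $u^\top\theta=0$. Euler's identity gives $q_c(\theta)=0$ and $\nabla q_c(\theta)=-b(\theta)u$.

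Some $c$ therefore has both properties; call its nonsingular zero $\theta^\circ$. Since $K\ge3$, we can choose $v\perp\theta^\circ$ independent of $\nabla q_c(\theta^\circ)$. Take any $B>\|c\|$. ∎

### A.8 Proof of Theorem 4

Choose an ambiguous pair with $\nu_i$ supported on $S_i\in\mathcal S$. Apply Lemma 2 with $\alpha=\eta/200$. If $d\ge Cn\log n/\eta$, then $\ell=4n$.

Under hypothesis $i$, the strata outside $S_i$ have expected total mass at most $20n\alpha=n\eta/10$. By Markov's inequality, this mass exceeds $2n\eta$ with probability at most $0.05$. Condition (i) therefore holds for $\mathcal P_d^\eta(\mathcal S)$.

Finally, $\Gamma\ge4n\delta/11$ and $M\ell=O(n\log n)$, so (iii) holds for large $n$, uniformly in $\eta$. Lemma 1 gives risk at least $\delta^2/12100$. ∎

## B Proof of Auxiliary Results

### B.1 Proof of Lemma 1

Let $W=\sum_kF(x_k)$, so that $\psi(P)=W/T$ when $T>0$. We have $ET=4n$, $\operatorname{Var}T\le M\ell$ and $\operatorname{Var}W\le\bar f^2M\ell$. Since $\Gamma\le2\bar f\ell\le8\bar fn$, condition (iii) implies $\sqrt{M\ell}\le n/10$.

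By Chebyshev's inequality, with probability at least $0.98$,

$$|T-4n|\le10\sqrt{M\ell}\le n,\qquad |W-E_iW|\le10\bar f\sqrt{M\ell}.$$

On this event, $T\ge2n$ and

$$\Big|\psi(P)-\frac{E_iW}{4n}\Big|\le\frac{\bar f|T-4n|+|W-E_iW|}{4n}\le\frac\Gamma{16n}.$$

The two centers $E_iW/(4n)$ are at distance $\Gamma/(4n)$.

Now observe independent count vectors $\operatorname{Poi}(x_k)$, for $k\le d$. By (ii), the two error probabilities of any test based on them sum to at least $1/2$. The total count has mean $4n$ and variance at most $4n+M\ell$, so it is below $n$ with probability at most $0.02$. Given the $x_k$ and the total count, the observations in random order are i.i.d. from $P$.

Take any estimator with maximal risk $R$ over $\mathcal P$. Apply it to the first $n$ observations and choose the nearer center. By (i) and Markov's inequality, each error probability is at most

$$0.02+0.05+0.02+256n^2R/\Gamma^2 .$$

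This must be at least $1/4$, which gives $R\ge\Gamma^2/(1600n^2)$. ∎

### B.2 Proof of Lemma 2

Let $w_*=\alpha M/L^2=\alpha/(11L)$. Take the $L+1$ extremal points of the degree-$L$ Chebyshev polynomial of $[w_*,M]$. Let $\beta$ be the signed measure whose masses at these points are the values at zero of the Lagrange basis polynomials. Then

$$\int d\beta=1,\qquad \int w^j\,d\beta=0\quad(1\le j\le L).$$

The masses alternate in sign. The total variation $\|\beta\|$ therefore equals the absolute value of that Chebyshev polynomial at zero:

$$\|\beta\|=\cosh\{2L\operatorname{artanh}(\sqrt\alpha/L)\}\le\cosh(3\sqrt\alpha)\le11 .$$

Its negative part has mass $(\|\beta\|-1)/2\le5\alpha$.

Let $U_i$ be the image under $(w,\theta)\mapsto w\theta$ of

$$\frac{\ell}{D\|\beta\|\,w}\,\{\beta_+(dw)\,\nu_i(d\theta)+\beta_-(dw)\,\nu_{1-i}(d\theta)\},$$

with the remaining probability placed at zero. This is possible because the displayed measure has mass at most $\ell/(Dw_*)\le1$. The atom at zero is the same for both $i$.

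Direct integration gives $D\int|x|\,dU_i=\ell$ and $\Gamma=\delta\ell/\|\beta\|$. Points outside the cone over $\operatorname{supp}\nu_i$ arise only from $\beta_-$, so they contribute at most $5\alpha\ell$.

It remains to check (ii). The difference $D(U_0-U_1)$ is the image of $(\ell/\|\beta\|)\,w^{-1}\beta\otimes(\nu_0-\nu_1)$. Given its total $j$, a $\operatorname{Poi}(w\theta)$ vector is multinomial with parameters $j$ and $\theta$. Equal means make the contributions of $j=0$ and $j=1$ vanish. Hence

$$D\operatorname{TV}(Q_0,Q_1)\le\frac\ell{\|\beta\|}\sum_{j\ge2}\frac1{j!}\Big|\int e^{-w}w^{j-1}\,d\beta\Big| .$$

Expand $e^{-w}$. All powers of $w$ from $1$ to $L$ integrate to zero. Since $M\ge1$ and $2eM\le L/2$, the right side is at most

$$\frac\ell M\sum_{t\ge L+2}\frac{(2M)^t}{t!}\le4n\sum_{t\ge L+2}2^{-t}\le\frac12 .$$

Subadditivity of total variation over products proves (ii). ∎

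### B.3 Proof of Lemma 3

Define the entire functions

$$\varsigma(\lambda)=\Big\{\frac{\sin(\sqrt{L\lambda}/r)}{\sqrt{L\lambda}/r}\Big\}^2,\qquad \phi_r(\lambda)=\{1-e^{-\lambda/r}\varsigma(\lambda)\}^{r-1}.$$

For $\lambda>0$, we have $0\le\varsigma\le1\wedge r^2/(L\lambda)$ and $1-\varsigma\gtrsim1\wedge(L\lambda/r^2)$. These bounds give the two inequalities for $\phi_r$.

Define $g_r$ by

$$\sum_{j\ge0}g_r(j)\lambda^j/j!=\lambda e^\lambda\phi_r(\lambda).$$

This is the required Poisson identity. The right side vanishes to order $r$ at zero, so $g_r(j)=0$ for $j<r$.

For complex $\lambda$, we have $|\varsigma(\lambda)|\le\exp(2\sqrt{L|\lambda|}/r)$, and $2\sqrt{L|\lambda|}\le|\lambda|/2+2L$. Put $\varrho=1-1/(2r)$. For $1\le i\le r-1$, it follows that

$$|e^{(1-i/r)\lambda}\varsigma(\lambda)^i|\le e^{2L}e^{\varrho|\lambda|}.$$

The binomial expansion of $\phi_r$ now gives

$$|\lambda e^\lambda\phi_r(\lambda)-\lambda e^\lambda|\le2^re^{2L}|\lambda|e^{\varrho|\lambda|}.$$

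Apply Cauchy's estimate on $|\lambda|=j/\varrho$, together with $j!\le e\sqrt j\,(j/e)^j$. For $j\ge1$,

$$|g_r(j)-j|\le2^re^{2L+1}j^{3/2}\varrho^{j-1}\le C^re^{2L}.\qquad∎$$

### B.4 Proof of Lemma 4

Let $\mathcal U$ be a small neighborhood of $\theta^\circ$ in the zero set of $q_c$ in $\mathbb R^K$. Choose it so that $\nabla q_c\ne0$ on $\mathcal U$, and so that its points lie in the interior of the cone over $\Theta$. It is a smooth hypersurface, and Condition G makes $v^\top x$ take both signs on it.

A polynomial vanishing on $\mathcal U$ is divisible by $q_c$. Otherwise, irreducibility would make the two polynomials coprime, and their common zero set would have dimension at most $K-2$.

Let $J+1$ be the dimension of the space of polynomials of degree at most $s$. Evaluations at points of $\mathcal U$ span the $J$-dimensional annihilator of $q_c$ in the dual space. Choose $x_1,\dots,x_J\in\mathcal U$ whose evaluations form a basis.

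Choose $y,y'\in\mathcal U$ with $v^\top y>0>v^\top y'$. By slightly rescaling $y$, we may assume $b(y)\ne b(y')$, since $b$ is homogeneous of positive degree. Consider

$$\Lambda_0=\sum_j\delta_{x_j}+\alpha\delta_y+\alpha'\delta_{y'} .$$

The equation $\int b(x)\,v^\top x\,d\Lambda_0=0$ holds along a ray of positive pairs $(\alpha,\alpha')$. Along that ray, $\int v^\top x\,d\Lambda_0$ is nonconstant because $b(y)\ne b(y')$. We can therefore arrange

$$\int b(x)\,v^\top x\,d\Lambda_0=0,\qquad \int v^\top x\,d\Lambda_0\ne0. \tag{9}$$

Put $c'=c+tv$ for small $t\ne0$. Then $\|c'\|\le B$ and $q_{c'}=q_c-t\,b\,v^\top x$. In particular, $q_{c'}(\theta^\circ)=0$, and (9) gives $\int q_{c'}\,d\Lambda_0=0$.

By the implicit function theorem, the points $x_j,y,y'$ move continuously to zeros $x_j(t),y(t),y'(t)$ of $q_{c'}$ in the cone over $\Theta$. For small $t$, evaluations at the $x_j(t)$ remain linearly independent, so they form a basis of the annihilator of $q_{c'}$. The functional $\Lambda_0-\alpha\delta_{y(t)}-\alpha'\delta_{y'(t)}$ belongs to that annihilator. On polynomials of degree at most $s$, it therefore equals $\sum_j\alpha_j(t)\delta_{x_j(t)}$, where $\alpha_j(t)\to1$ as $t\to0$.

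Hence, for small $t\neq0$,

$$\Lambda_1=\sum_j\alpha_j(t)\delta_{x_j(t)}+\alpha\delta_{y(t)}+\alpha'\delta_{y'(t)}$$

is a positive measure with the same moments as $\Lambda_0$ up to degree $s$. On the two supports, $F$ equals $c^\top x$ and $c'^\top x$ respectively. Equality of first moments and (9) give

$$\int F\,d(\Lambda_1-\Lambda_0)=t\int v^\top x\,d\Lambda_0\ne0 .$$

Finally, divide both measures by their common total mass, and rescale all points by a common factor so that $|x|\le1$. ∎
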